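\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Transcendental Green functions]{Transcendence of Green functions for surface groups and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green function of a finitely supported random walk on a virtually free group is algebraic. We prove that on a closed hyperbolic surface group it is transcendental for almost every symmetric walk with sufficiently large finite support. The proof uses a continued fraction for the simple random walk, which has a $p$-adic meromorphic continuation with infinitely many poles. We also construct a Cayley graph of a hyperbolic group whose Green function is not D-finite. This answers a question of Garoufalidis and Bellissard in the negative.
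\end{abstract}

\maketitle

\section{Introduction}

For an element $b$ of a group ring, let $\tau(b)$ be its constant term, that is, the coefficient of the identity. The \emph{Green function} and the \emph{characteristic series} of $b$ are
$$ F_b(t)=\sum_{n\ge0}\tau(b^n)t^n, \qquad P_b(t)=\exp\tau\big(\log(1-tb)\big), $$
and they are related by $F_b=1-tP_b'/P_b$. If $b$ is a probability measure, the coefficients of $F_b$ are the return probabilities of a random walk. On virtually free groups the Green function of a finitely supported walk is algebraic \cite{Aomoto,Woess}. For free groups this was extended to matrices over the group ring by Sauer \cite{Sauer} and Garoufalidis--Bellissard \cite{GB}, and Kontsevich \cite{Kontsevich} showed that $P_b$ is algebraic as well. On free abelian groups $F_b$ is D-finite, meaning that it satisfies a linear differential equation with polynomial coefficients.

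In the other direction, Green functions which are not D-finite were found by Garrabrant--Pak \cite{GP} for a product of free groups, by Bell--Mishna \cite{BM} for amenable groups of superpolynomial growth, and by Bodart \cite{Bodart} for a virtually nilpotent group. None of these groups is hyperbolic. On a non-elementary hyperbolic group the return probabilities of an admissible, aperiodic, symmetric walk of finite range are asymptotic to $CR^{-n}n^{-3/2}$ \cite{GL,Gouezel}, just as on a free group. So the leading asymptotics give no obstruction to algebraicity.

Garoufalidis and Bellissard \cite{GB} asked whether these series are $G$-functions, and in particular D-finite, for all hyperbolic groups. The simplest hyperbolic groups which are not virtually free are surface groups, and to our knowledge no transcendental Green function on a hyperbolic surface group was known. This paper treats both problems.

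Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\ge2$. Let $B_3\subset\Gamma$ be the ball of radius three for the generators fixed in Section \ref{sect:setup}.

\begin{thm}\label{thm:main}
Let $S\supset B_3$ be a finite symmetric subset of a group containing $\Gamma$. For Lebesgue almost every symmetric probability measure $\mu$ on $S$, the series $F_\mu$ and $P_\mu$ are transcendental over $\C(t)$. More precisely, this holds whenever $\mu(1)\ne0$ and the ratios $\mu(s)/\mu(1)$, one for each pair $\{s,s^{-1}\}\neq\{1\}$ in $S$, are algebraically independent over $\Q$.
\end{thm}

We deduce this from a statement about the simple random walk. Let $c$ be one of the generators of $\Gamma$, and let $G_n(t)$ count the walks from $1$ to $c^n$ in the Cayley graph by length.

\begin{thm}\label{thm:axis}
If $z\in\C$ is not an algebraic integer, for instance $z=1/2$, then $\sum_{n\ge0}G_n(t)z^n\in\C[[t]]$ is not D-finite.
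\end{thm}

The Hankel determinants of the $G_n$ count systems of disjoint paths in a half-plane. There is a unique shortest system, and its length grows exponentially with the number of paths (Proposition \ref{prop:hankel}). This is what produces the $p$-adic poles.

As a consequence, algebraicity characterizes virtual freeness in two large classes of groups.

\begin{cor}\label{cor:free}
A finitely generated Coxeter group, or the fundamental group of a closed $3$-manifold, is virtually free if and only if $F_\mu$ is algebraic for every finitely supported symmetric probability measure $\mu$ on it.
\end{cor}

The question about $G$-functions concerns algebraic weights, so Theorem \ref{thm:main} does not answer it. We answer it by a separate argument, already for a simple random walk.

\begin{thm}\label{thm:hyp}
There are a hyperbolic group and a finite symmetric generating set for which the Green function of the simple random walk is not D-finite.
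\end{thm}

\begin{remark}
We do not decide whether $G_0(t)$, which belongs to the simple random walk on $\Gamma$ itself, is transcendental. It is the case $z=0$ excluded from Theorem \ref{thm:axis}. We also do not obtain a measure with rational weights in Theorem \ref{thm:main}.
\end{remark}

\section{Setup and notations for surface groups}\label{sect:setup}

Put $N=4g$. Take a regular hyperbolic $N$-gon with angles $2\pi/N$ and center $o$. The $2g$ translations which pair its opposite sides generate $\Gamma$. Let $a\in\Z\Gamma$ be the sum of these generators and their inverses. The Cayley graph $X$, drawn on the orbit $\Gamma o$ with geodesic edges, is the $1$-skeleton of the tessellation by regular $N$-gons with $N$ tiles at each vertex. The word \emph{tile} will mean a closed face of this tessellation.

Fix a generator $c$. Its axis $L$ is a union of edges of $X$, with vertices $x_n=c^no$. The reflection $\sigma$ in $L$ preserves the tessellation. We write
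$$ G_n(t)=\tau\big((1-ta)^{-1}c^{-n}\big),\qquad H(t,z)=\sum_{n\ge0}G_n(t)z^n. $$
Then $G_{-n}=G_n\in t^{|n|}\Z[[t]]$, so that $H\in\Z[z][[t]]$. Let $U$ denote the multiplicative group $1+t\Z[[t]]$.

Call one of the closed half-planes bounded by $L$ the upper one, and let $X^+$ be the part of $X$ in it. A step in $X^+$ has weight $2t$ if it goes from a vertex on $L$ to a vertex off $L$, and weight $t$ otherwise. Fold $X$ onto $X^+$ by $\sigma$. A walk in $X^+$ which starts on $L$ and leaves $L$ exactly $r$ times has $2^r$ preimages. Hence the total weight of the walks from $x_i$ to $x_j$ in $X^+$ is $G_{j-i}$.

We use the standard closure properties of D-finite series and of their coefficient sequences, the P-recursive sequences \cite[Chapter 6]{Stanley}. In particular algebraic series are D-finite. If a series with coefficients in a subfield $k\subset\C$ is algebraic or D-finite over $\C(t)$, then it is so over $k(t)$, by linear algebra.

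\section{Path determinants and continued fractions}

In this section we recall two known tools. The first is a form of the Lindstr\"om--Gessel--Viennot lemma for graphs with cycles; see Fomin \cite{Fomin} and Talaska \cite{Talaska}. We include the short proof, since a source and a sink will be allowed to coincide.

\begin{lemma}\label{lem:paths}
Let $A$ be the weight matrix of a finite directed graph, with entries in $t\Z[t]$. Let $u_0,\dots,u_k$ be distinct vertices, and let $v_0,\dots,v_k$ be distinct vertices. Then
$$ \det\big((I-A)^{-1}_{u_iv_j}\big)_{i,j=0}^k=\sum_{Q}\sgn(\pi)\,\wt(Q)\,\frac{\det(I-A_{\setminus Q})}{\det(I-A)}. $$
The sum is over systems $Q=(Q_0,\dots,Q_k)$ of vertex-disjoint self-avoiding paths, possibly of length zero, with $Q_i$ going from $u_i$ to $v_{\pi(i)}$ for a permutation $\pi$. The matrix $A_{\setminus Q}$ is obtained by deleting the vertices of $Q$.
\end{lemma}

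\begin{proof}
Add an edge of weight $y_i$ from $v_i$ to $u_i$ for each $i$, and let $A'$ be the new weight matrix. By the identity $\det(I-BC)=\det(I-CB)$, the coefficient of $y_0\cdots y_k$ in $\det(I-A')$ is $(-1)^{k+1}\det(I-A)$ times the left hand side. On the other hand $\det(I-A')$ is the weighted sum over collections of disjoint cycles, with a sign $-1$ for each cycle. If a collection uses all the new edges, removing them leaves a system $Q$ and a collection of cycles disjoint from $Q$. The cycles through the new edges correspond to the cycles of $\pi$, so they contribute the sign $(-1)^{k+1}\sgn(\pi)$.
\end{proof}

The second tool goes back to Stieltjes. For a sequence $(G_n)_{n\geq 0}$ in a field and $\epsilon\in\{0,1\}$, put
$$ \Delta^\epsilon_k=\det(G_{i+j+\epsilon})_{i,j=0}^k,\qquad \Delta^\epsilon_{-1}=1. $$

\begin{thm}[{\cite[Chapter 7]{JT}}]\label{thm:stieltjes}
Suppose that all $\Delta_k^\epsilon$ are non-zero. Put $h_{2k+\epsilon}=\Delta^\epsilon_k/\Delta^\epsilon_{k-1}$ and $\alpha_j=h_j/h_{j-1}$. Then, as formal series in $z$,
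$$ \sum_{n\ge0}G_nz^n=\cfrac{G_0}{1-\cfrac{\alpha_1z}{1-\cfrac{\alpha_2z}{1-\cdots}}}. $$
\end{thm}

From now on $\Delta^\epsilon_k$ and $\alpha_j$ refer to the series $G_n(t)\in\Q((t))$ of Section \ref{sect:setup}.

\section{Coronas and Hankel determinants}

We now find the shortest path systems which contribute to $\Delta_k^\epsilon$.

\begin{defn}[Coronas]
Let $K_0=\{x_0\}$, let $K_1$ be the edge $[x_0,x_1]$, and let $K_{j+2}$ be the union of the tiles which meet $K_j$.
\end{defn}

\begin{lemma}\label{lem:corona}
For $j\ge2$ the set $K_j$ is a $\sigma$-invariant convex polygon containing $K_{j-2}$ in its interior. Each vertex on its boundary lies in one or two of its tiles. Every edge meeting its interior has an endpoint in $K_{j-2}$. Moreover $K_{2i+\epsilon}\cap L=[x_{-i},x_{i+\epsilon}]$.
\end{lemma}

\begin{proof}
We use induction on $j$. List in cyclic order the edges which leave $K_{j-2}$, and call them spokes. Each boundary vertex of $K_{j-2}$ carries at least $N-3$ spokes. So two consecutive spokes start either at the same vertex or at the two ends of a boundary edge, and they lie on a common tile. Glue disjoint copies of these tiles to $K_{j-2}$, and to one another along the spokes.

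The result is a hyperbolic disc with $K_{j-2}$ in its interior. Its boundary angles are $4\pi/N$ at the ends of the spokes and $2\pi/N$ at the other vertices. These angles are less than $\pi$, so any two points of the disc are joined by a hyperbolic geodesic within it. Therefore its natural map to the plane is injective and has convex image. The image is $K_j$. This gives all assertions but the last. For that one, note that the two edges which continue $K_{j-2}\cap L$ along $L$ are spokes, so they end on $\partial K_j$.
\end{proof}

For $j\ge2$ let $C_j$ be the upper half of $\partial K_j$, and put $C_0=K_0$, $C_1=K_1$. Thus $C_{2i+\epsilon}$ is a path in $X^+$ from $x_{-i}$ to $x_{i+\epsilon}$. Let $\rho_j$ be the length of $C_j$, and put $e_j=\rho_j-\rho_{j-1}$ for $j\ge1$.

\begin{lemma}\label{lem:lengths}
We have $e_1=1$, $e_j\to\infty$, and $e_j>e_{2k-1}$ whenever $j>2k-1$.
\end{lemma}

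\begin{proof}
Put $q=N-2\ge6$ and $\kappa=q^2-2$. Let $d_j$ be the number of spokes used in forming $K_j$. It is also the number of new tiles, and the number of boundary vertices of $K_j$ lying in two of its tiles. We have $d_2=N$ and $d_3=2N-2$. A boundary vertex lying in $m$ tiles carries $N-m-1$ spokes. A new tile contributes $q-1$ boundary edges if it is attached along an edge, and $q$ otherwise. Hence
$$ d_{j+2}=2q\rho_j-d_j\quad(j\ge2),\qquad 2\rho_{j+2}=qd_{j+2}-2\rho_j\quad(j\ge0). $$
It follows that
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_0=0,\quad \rho_1=1,\quad \rho_2=\tfrac12q(q+2),\quad \rho_3=q^2+q-1,\\
\rho_{j+4}=\kappa\rho_{j+2}-\rho_j .
\end{gathered}
\end{equation}
A solution of $u_{k+2}=\kappa u_{k+1}-u_k$ with $0<u_1<u_2$ is strictly increasing. This applies to $u_k=e_{2k-1}$, where $u_1=1$ and $u_2=\kappa/2$. It also applies to $u_k=e_{2k}-e_{2k-1}$, where $u_1=\rho_2-2$ and $u_2=(\kappa+1)\rho_2-2\rho_3>(\kappa-3)\rho_2$. So the $e_{2k-1}$ increase and $e_{2k}>e_{2k-1}$, which proves the lemma.
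\end{proof}

\begin{lemma}\label{lem:shortest}
Let $Q_0,\dots,Q_k$ be vertex-disjoint self-avoiding paths in $X^+$, with $Q_i$ going from $x_{-i}$ to $x_{\pi(i)+\epsilon}$ for a permutation $\pi$. Then $\pi$ is the identity and each $Q_i$ with $i\ge1$ leaves $L$. The length of $Q_i$ is at least $\rho_{2i+\epsilon}$, with equality only if $Q_i=C_{2i+\epsilon}$.
\end{lemma}

\begin{proof}
If $\epsilon=0$, the paths starting and ending at $x_0$ coincide, so $Q_0$ has length zero. Two paths in a half-plane whose endpoints interlace on the boundary must meet. Hence $\pi$ is the identity for both values of $\epsilon$. For $i\ge1$ the path $Q_i$ avoids $x_0$, so it leaves $L$. The assertion on the length is clear for $i=0$.

We claim that $Q_{i+1}$ avoids $K_{2i+\epsilon}$. For $i=0$ this holds because the vertices of $K_\epsilon$ lie on $Q_0$. Let $i\ge1$ and $j=2i+\epsilon$, and assume that $Q_i$ avoids $K_{j-2}$. Suppose that $Q_{i+1}$ contains a vertex $y$ of $K_j$. Then $y$ lies on a tile in the upper half-plane which meets $K_{j-2}$. Go from $x_{-i-1}$ to $y$ along $Q_{i+1}$, then through the interior of this tile to $K_{j-2}$, and then within the upper half of $K_{j-2}$ to $x_0$. This curve is disjoint from $Q_i$, although its endpoints interlace with those of $Q_i$. The contradiction proves the claim.

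Now fix $i\ge1$ and $j=2i+\epsilon$. By the claim and Lemma \ref{lem:corona}, $Q_i$ avoids the interior of $K_j$. The nearest point projection onto the convex set $K_j$ is continuous, and by symmetry it preserves the upper half-plane. So it maps $Q_i$ to a curve in $C_j$ joining the two ends. This curve passes through the midpoints of all $\rho_j$ edges of $C_j$. The fiber over a midpoint is the outward normal ray there. Thus $Q_i$ meets these $\rho_j$ disjoint rays, and it reaches them for the first time in their natural order.

Each ray lies on the perpendicular bisector of an edge. Since $N$ is even, such a line crosses each tile on its way from the midpoint of one side to the midpoint of the opposite side. So it meets $X$ only at midpoints of edges, and at right angles. An edge of $Q_i$ therefore meets at most one ray, and $Q_i$ has length at least $\rho_j$. If equality holds, the $m$-th edge of $Q_i$ crosses the $m$-th ray, so its endpoints are exchanged by the reflection in the $m$-th bisector. The same is true of $C_j$, and both paths start at $x_{-i}$. Hence they are equal.
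\end{proof}

\begin{prop}\label{prop:hankel}
For $k\ge0$ and $\epsilon\in\{0,1\}$,
$$ \Delta_k^\epsilon\in 2^k\,t^{\rho_\epsilon+\rho_{2+\epsilon}+\cdots+\rho_{2k+\epsilon}}\,U. $$
Consequently $\alpha_2\in2t^{e_2}U$, and $\alpha_j\in t^{e_j}U$ for $j\ne2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:paths} to a large finite subgraph of $X^+$, with $u_i=x_{-i}$ and $v_j=x_{j+\epsilon}$. The ratios of determinants in that lemma belong to $U$. By Lemma \ref{lem:shortest} all signs are positive and all weights are divisible by $2^k$. The paths $C_\epsilon,C_{2+\epsilon},\dots,C_{2k+\epsilon}$ are disjoint, and they form the unique shortest system. The first stays on $L$, and each of the others leaves $L$ exactly once. So the determinant for the finite subgraph lies in the stated set.

This set is $t$-adically closed, and the determinants converge to $\Delta_k^\epsilon$ as the subgraphs exhaust $X^+$. We conclude that $h_0\in U$, $h_1\in tU$, and $h_j\in2t^{\rho_j}U$ for $j\ge2$. This gives the formula for $\alpha_j$.
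\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:axis}}

We first write $H$ as a quotient of two series which are $p$-adically entire in $z$, and show that it has infinitely many poles. We then recover $H$ from the constant terms of the powers of a single group ring element.

For $j\ge1$ define
$$ D_j(t,z)=\sum_{I}\prod_{i\in I}(-\alpha_iz), $$
where $I$ runs over the finite subsets of $\{j,j+1,\dots\}$ with no two consecutive elements. Since the $e_i$ are positive and tend to infinity, $D_j\in\Z[z][[t]]$. Separating the sets which contain $j$ gives
\begin{equation}\label{eq:rec}
D_j=D_{j+1}-\alpha_jzD_{j+2}.
\end{equation}
Thus $D_{j+1}/D_j=(1-\alpha_jzD_{j+2}/D_{j+1})^{-1}$, and Theorem \ref{thm:stieltjes} yields
\begin{equation}\label{eq:quot}
H=G_0D_2/D_1.
\end{equation}

\begin{prop}\label{prop:poles}
Let $p$ be a prime, let $z\in\C_p$ satisfy $|z|>1$, and let $m\ge0$ be an integer. Then $H(t,zt^m)$ extends to a meromorphic function on the disc $\{t\in\C_p:|t|<1\}$ with infinitely many poles. It satisfies no non-zero linear differential equation over $\C_p[t]$.
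\end{prop}

\begin{proof}
Write $D_j(t)$ for $D_j(t,zt^m)$. Elements of $U$ have absolute value $1$ throughout the disc, and $|\alpha_i(t)|\le|t|^{e_i}$. So the sum defining $D_j(t)$ converges uniformly on $|t|\le r$ for each $r<1$. It defines an analytic function, and $D_j(t)\to1$ as $j\to\infty$.

The functions $D_1$ and $D_2$ have no common zero. Indeed, such a zero $t_0$ would be non-zero, so $\alpha_j(t_0)zt_0^m\ne0$ for all $j$. Then \eqref{eq:rec} would give $D_j(t_0)=0$ for all $j$, contradicting $D_j(t_0)\to1$. As $G_0\in U$, every zero of $D_1$ is a pole of \eqref{eq:quot}.

Next we show that $D_1$ is unbounded. Expand $D_1(t)=\sum_k(-zt^m)^k\beta_k(t)$, where $\beta_k$ collects the sets $I=\{i_1<\dots<i_k\}$. Such a set has $i_l\ge2l-1$. By Lemma \ref{lem:lengths} the sum $\sum_l e_{i_l}$ is smallest only for $I=\{1,3,\dots,2k-1\}$. Hence
$$ \beta_k\in t^{E_k}U,\qquad E_k=e_1+e_3+\dots+e_{2k-1}. $$
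On the circle $|t|=r$ the $k$-th term has absolute value $|z|^kr^{E_k+mk}$. Since $E_k/k\to\infty$, only finitely many terms compete for the maximum when $r$ is bounded away from $1$. So for $r$ outside a discrete subset of $(0,1)$ one term is strictly the largest, and
\begin{equation}\label{eq:norm}
|D_1(t)|=\max_k|z|^kr^{E_k+mk}.
\end{equation}
This tends to infinity as $r\to1$.

An analytic function on the open unit disc of $\C_p$ with finitely many zeros is a polynomial times a function of constant absolute value, and so it is bounded. Therefore $D_1$ has infinitely many zeros.

A linear differential equation for the power series would also hold for its meromorphic continuation. At each pole the highest derivative has a pole of strictly larger order than the lower derivatives, so the leading coefficient must vanish there. A non-zero polynomial cannot vanish at infinitely many points.
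\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
If $z$ is not an algebraic integer, there are a prime $p$ and an embedding $\Q(z)\to\C_p$ with $|z|>1$. (For transcendental $z$, use any transcendental element of $\Q_p\setminus\Z_p$.) A differential equation for $H(t,z)$ could be taken over $\Q(z)[t]$, and its image would contradict Proposition \ref{prop:poles} with $m=0$.
\end{proof}

Taking $z$ transcendental, we see that the two-variable series $H$ is transcendental over $\Q(t,z)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Introduce variables $y_s=y_{s^{-1}}$ for $s\in S$, and put
$$ \Phi(y)=\sum_{n\ge0}\tau\Big(\Big(\sum_{s\in S}y_ss\Big)^n\Big)\in\Z[[y]]. $$
Let $\nu=\mu/\mu(1)$, and suppose that $F_\mu$ is algebraic. Then $\Phi(t\nu)=F_\mu(t/\mu(1))$ is algebraic over $\Q(\nu)(t)$. By hypothesis the substitution $y=t\nu$ is injective on $\Q[[y]]$ and identifies $\Q(y)$ with $\Q(\nu)(t)$. Hence $\Phi$ is algebraic over $\Q(y)$.

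An algebraic series stays algebraic when its variables are replaced by polynomials $y_s(t,z)$ without constant term. To see this, first substitute $y_s(t,z)+\eta_s$ with new variables $\eta_s$, which keeps the equation non-zero. Then set the $\eta_s$ to zero one at a time, each time after dividing the equation by the largest possible power of $\eta_s$.

Consider
$$ Y=(1-zc^{-1})(1-ta)(1-zc). $$
The element $1-Y$ is symmetric and supported in $B_3$, and its coefficients are polynomials in $t,z$ without constant term. So $\tau(Y^{-1})$ is algebraic over $\Q(t,z)$. Now
$$ (1-zc^{-1})^{-1}(1-zc)^{-1}=\frac1{1-z^2}\sum_{n\in\Z}z^{|n|}c^n. $$
Since $\tau$ is a trace, we obtain
$$ \tau(Y^{-1})=\frac1{1-z^2}\sum_{n\in\Z}z^{|n|}G_n(t)=\frac{2H(t,z)-G_0(t)}{1-z^2}. $$
Setting $z=0$ shows that $G_0$ is algebraic, and then so is $H$. This contradiction proves that $F_\mu$ is transcendental. So is $P_\mu$, because $F_\mu=1-tP'_\mu/P_\mu$.
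\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
On virtually free groups $F_\mu$ is algebraic by \cite{Woess}. A Coxeter group which is not virtually free contains the fundamental group of a closed orientable surface of positive genus \cite{GLR}. The same holds for closed $3$-manifold groups. Indeed, if such a group is not virtually free, an orientable finite cover has an aspherical prime summand. By geometrization the group of this summand contains $\Z^2$ unless the summand is hyperbolic, and in that case it contains a surface group by \cite{KM}.

For genus at least two we apply Theorem \ref{thm:main}. For genus one we use the simple random walk on $\Z^2$. Its Green function $\sum_n\binom{2n}{n}^2(t/4)^{2n}$ has a logarithmic singularity and is transcendental.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}

We follow the method of Garrabrant--Pak \cite{GP}, who encode an automaton in the group and count closed walks modulo a prime. The next lemma is a variant of their parity lemma. Our automaton exploits the exponential distortion of the fiber of a mapping torus, which Gilman--Kropholler--Schleimer \cite{GKS} used in a similar way for word problems.

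\begin{lemma}\label{lem:isolated}
Let $(u_n)$ be a sequence of integers, let $p$ be a prime, and put $\cE=\{n:p\nmid u_n\}$. Suppose that the gaps between consecutive elements of $\cE$ tend to infinity. Suppose also that $\cE$ meets every residue class modulo every power of $p$ infinitely often. Then $(u_n)$ is not P-recursive.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=0}^dq_i(n)u_{n+i}=0$ with $q_i\in\Z[n]$ not all zero. Choose $n_0$ such that the $q_i(n_0)$ are not all zero. Let $v$ be their least $p$-adic valuation, attained at $i_0$. For $n\equiv n_0\pmod{p^{v+1}}$ the numbers $q_i(n)/p^v$ are integers, and the one with $i=i_0$ is prime to $p$. Choose such an $n$ with $\cE\cap[n,n+d]=\{n+i_0\}$. After division by $p^v$, exactly one term of the recurrence is prime to $p$. This is impossible.
\end{proof}

Let $\varphi$ be the automorphism $\xi_1\mapsto\xi_2$, $\xi_2\mapsto\xi_3$, $\xi_3\mapsto\xi_1\xi_2$ of the free group of rank three, and let
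$$ \Lambda=\langle \xi_1,\xi_2,\xi_3,s\mid s\xi_is^{-1}=\varphi(\xi_i)\rangle. $$
This is a well-known hyperbolic group, and we recall the reason. On homology $\varphi$ has the Pisot polynomial $x^3-x-1$, so all powers of $\varphi$ are irreducible \cite{GS}. If $\varphi$ had a non-trivial periodic conjugacy class, it would be induced by a homeomorphism of a compact surface with one boundary component \cite{BH}. In rank three this surface is non-orientable. Its boundary is then a non-zero homology class preserved up to sign, whereas $\pm1$ are not roots of $x^3-x-1$. So there is no such class, and $\Lambda$ is hyperbolic by \cite{Brinkmann}.

\begin{prop}\label{prop:matrix}
There is a $56\times56$ matrix $M$ over $\Z\Lambda$ such that $\tau(\Tr M)=0$ and the numbers $u_n=\tau(\Tr M^{7n+3})/7$ are integers satisfying the hypotheses of Lemma \ref{lem:isolated} with $p=7$.
\end{prop}

\begin{proof}
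Take three disjoint directed cycles of lengths $1$, $6$ and $49$, with base points $v_1,v_2,v_3$. Label one edge of each cycle by
$$ s,\qquad s^{-1},\qquad \xi_1^{-1}+\xi_2^{-1}+\xi_3^{-1} $$
respectively, and the other edges by $1$. Add edges $v_1\to v_2$, $v_2\to v_3$ and $v_3\to v_1$ with labels $\xi_1$, $1$ and $7$. Let $M$ be the matrix of labels.

A closed walk of positive length which avoids the edge $v_3\to v_1$ stays in one cycle, and its label has zero constant term. Walks which use this edge at least twice contribute multiples of $49$. A walk which uses it once spells, up to rotation, words
$$ s^j\xi_1s^{-j'}w^{-1}, $$
where $j,j'\ge0$ and $w$ is a positive word in the $\xi_i$. Such a word is trivial exactly when $j'=j$ and $w=\varphi^j(\xi_1)$. Let $\ell_j$ be the length of the positive word $\varphi^j(\xi_1)$. The walk then has length $3+7j+49\ell_j$, and all its rotations are distinct. It follows that $u_n$ is an integer, and that
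$$ u_n\equiv\begin{cases}3&\text{if } n=j+7\ell_j\text{ for some }j\ge0,\\ 0&\text{otherwise}\end{cases}\pmod 7. $$

We have $\ell_{j+3}=\ell_{j+1}+\ell_j$. Hence $\ell_{j+5}-\ell_{j+4}=\ell_j\to\infty$, and the gaps tend to infinity. The discriminant of $x^3-x-1$ is $-23$, so its companion matrix $C$ has an order $\omega$ modulo $7$ which is prime to $7$. Then $C^{\omega7^k}\equiv I\pmod{7^{k+1}}$. So $i\equiv i'\pmod{7^k}$ implies $\ell_{\omega i}\equiv\ell_{\omega i'}\pmod{7^k}$. The map $i\mapsto\omega i+7\ell_{\omega i}$ therefore preserves $7$-adic distances. It induces a permutation of $\Z/7^k$ for every $k$, which is the remaining hypothesis.
\end{proof}

This already answers the question of \cite{GB}, which is posed for matrices. We pass to a simple random walk in two steps, each of which multiplies the group by a finite group.

\begin{lemma}\label{lem:scalar}
There are a finite group $W$ and a symmetric element $b\in\Z[\Lambda\times W]$ with non-negative coefficients such that $\tau(b)=0$, the support of $b$ generates $\Lambda\times W$, and $\tau(b^n)$ is not P-recursive.
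\end{lemma}

\begin{proof}
Let $W$ be the Heisenberg group of order $3^9$ over $\mathbb{F}_3$. It has two non-isomorphic irreducible representations of dimension $81$, dual to each other. They are defined over $\Z_7$, which contains the cube roots of unity. Since $7\nmid|W|$, they give two direct factors $\mathrm{Mat}_{81}(\Z_7\Lambda)$ of the ring $\Z_7[\Lambda\times W]$. The anti-involution $*$ induced by inversion exchanges these factors. On the first factor the constant term is $(81/|W|)\,\tau\circ\Tr=3^{-5}\,\tau\circ\Tr$.

Pad $M$ with zeros and regard it as an element $b_0$ of the first factor. Then $b_0b_0^*=b_0^*b_0=0$, so
$$ \tau\big((b_0+b_0^*)^n\big)=2\cdot3^{-5}\,\tau(\Tr M^n)\qquad(n\ge1). $$
Choose a symmetric $b$ with non-negative integer coefficients such that $\tau(b)=0$ and $b\equiv b_0+b_0^*\pmod{49}$. By adding $49$ times a symmetric generating set, we may assume that its support generates. The integers $\tau(b^{7n+3})/7$ agree modulo $7$ with a fixed unit times $u_n$. By Lemma \ref{lem:isolated} they are not P-recursive. Hence neither is $\tau(b^n)$.
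\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Write $b=\sum_{i=1}^rk_ib_i$, where the $k_i$ are positive integers and $b_i$ is the sum of the elements of $S_i=\{\gamma_i,\gamma_i^{-1}\}$, with the $S_i$ disjoint. Let $K$ be a common multiple of the $k_i$, and put $m_i=K/k_i$. Let $V=\prod_i\Z/m_i$, and let $V_i$ be the kernel of the $i$-th projection. Then
$$ \Sigma=\bigcup_{i=1}^rS_i\times V_i $$
is a symmetric subset of $\Lambda\times W\times V$ not containing the identity. It generates a subgroup of finite index, which is hyperbolic.

Let $b'$ be the sum of the elements of $\Sigma$. We compute $\tau(b'^n)$ by averaging over the characters of $V$. A character sends $b'$ to the sum of $|V_i|b_i$ over those $i$ for which it is trivial on $V_i$. For the trivial character this is $(|V|/K)b$. A non-trivial character is trivial on at most one $V_i$. Therefore, for $n\ge1$,
$$ |V|\,\tau(b'^n)=(|V|/K)^n\,\tau(b^n)+\sum_{i=1}^r(m_i-1)|V_i|^n\,\tau(b_i^n). $$
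Each $\tau(b_i^n)$ counts closed walks on a cyclic group and is P-recursive. By Lemma \ref{lem:scalar}, $\tau(b'^n)$ is not P-recursive. Neither are the return probabilities $|\Sigma|^{-n}\tau(b'^n)$.
\end{proof}

\section{Examples}

\begin{example}
Genus two. Here $N=8$, and \eqref{eq:rho} gives
$$ (\rho_j)_{j\ge0}=0,1,24,41,816,1393,\dots,\qquad (e_j)_{j\ge1}=1,23,17,775,577,\dots. $$
For instance
$$ G_0G_2-G_1^2=2t^{24}+\cdots,\qquad G_1G_3-G_2^2=2t^{42}+\cdots. $$
The first leading term counts the two ways of going from $x_{-1}$ to $x_1$ around the four octagons on either side of $x_0$. On a regular tree both determinants vanish and $H$ is rational in $z$.

Take $z=1/2$ and $p=2$. By \eqref{eq:norm} and the Newton polygon, $H(t,1/2)$ has exactly $e$ poles, counted with multiplicity, on the circle $|t|_2=2^{-1/e}$ for each
$$ e=e_{2k-1}=1,\ 17,\ 577,\ 19601,\ \dots. $$
\end{example}

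\begin{example}
A matrix over a surface group. For a transcendental number $\eta$, let
$$ M=\begin{pmatrix}a&1\\ \eta&\frac12c^{-1}\end{pmatrix},\qquad T=\sum_{n\ge1}\tau(\Tr M^n)t^n\in\Q[\eta][[t]]. $$
Then $T$ is not even D-finite. Otherwise $\mathcal{D}T=0$ for a non-zero differential operator $\mathcal{D}$ in $t$ over $\Q[\eta,t]$, and we may treat $\eta$ as a variable. From $\mathcal{D}(\partial_\eta T)=-(\partial_\eta\mathcal{D})T$ we see that $\partial_\eta T$ is D-finite in $t$. Dividing its equation by a power of $\eta$, we find that its value at $\eta=0$ is D-finite too. Counting the closed walks which use the entry $\eta$ once gives
$$ \partial_\eta T\big|_{\eta=0}=t\frac{d}{dt}\big(t^2H(t,t/2)\big). $$
So $H(t,t/2)$ would be D-finite, contradicting Proposition \ref{prop:poles} with $p=2$ and $m=1$.
\end{example}

\begin{thebibliography}{GKS18}

\bibitem[Aom84]{Aomoto} K. Aomoto, \emph{Spectral theory on a free group and algebraic curves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984).

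\bibitem[BM20]{BM} J. Bell and M. Mishna, \emph{On the complexity of the cogrowth sequence}, J. Comb. Algebra \textbf{4} (2020).

\bibitem[BH92]{BH} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992).

\bibitem[Bod24]{Bodart} C. Bodart, \emph{A virtually nilpotent group whose Green series is not D-finite}, preprint, 2024.

\bibitem[Bri00]{Brinkmann} P. Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Fom01]{Fomin} S. Fomin, \emph{Loop-erased walks and total positivity}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[GB07]{GB} S. Garoufalidis and J. Bellissard, \emph{Algebraic $G$-functions associated to matrices over a group-ring}, preprint, 2007.

\bibitem[GP17]{GP} S. Garrabrant and I. Pak, \emph{Words in linear groups, random walks, automata and P-recursiveness}, J. Comb. Algebra \textbf{1} (2017).

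\bibitem[GS91]{GS} S. Gersten and J. Stallings, \emph{Irreducible outer automorphisms of a free group}, Proc. Amer. Math. Soc. \textbf{111} (1991).

\bibitem[GKS18]{GKS} R. Gilman, R. Kropholler and S. Schleimer, \emph{Groups whose word problems are not semilinear}, Groups Complex. Cryptol. \textbf{10} (2018).

\bibitem[GLR04]{GLR} C. Gordon, D. Long and A. Reid, \emph{Surface subgroups of Coxeter and Artin groups}, J. Pure Appl. Algebra \textbf{189} (2004).

\bibitem[Gou14]{Gouezel} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[GL13]{GL} S. Gou\"ezel and S. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[JT80]{JT} W. Jones and W. Thron, \emph{Continued fractions: analytic theory and applications}, Addison-Wesley, 1980.

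\bibitem[KM12]{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem[Kon11]{Kontsevich} M. Kontsevich, \emph{Noncommutative identities}, preprint, 2011.

\bibitem[Sau03]{Sauer} R. Sauer, \emph{Power series over the group ring of a free group and applications to Novikov--Shubin invariants}, High-dimensional manifold topology, World Scientific, 2003.

\bibitem[Sta99]{Stanley} R. Stanley, \emph{Enumerative combinatorics}, vol. 2, Cambridge University Press, 1999.

\bibitem[Tal12]{Talaska} K. Talaska, \emph{Determinants of weighted path matrices}, preprint, 2012.

\bibitem[Woe87]{Woess} W. Woess, \emph{Context-free languages and random walks on groups}, Discrete Math. \textbf{67} (1987).

\end{thebibliography}

\end{document}
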